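\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\st}[1]{\textup{#1}}
\newcommand{\STAT}{\st{STAT}}
\newcommand{\des}{\st{des}}
\newcommand{\Des}{\st{Des}}
\newcommand{\exc}{\st{exc}}
\newcommand{\dfc}{\st{def}}
\newcommand{\fix}{\st{fix}}
\newcommand{\cyc}{\st{cyc}}
\newcommand{\rank}{\st{rank}}
\newcommand{\comp}{\st{comp}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Statistics preserved by arbitrary bijections]
{The statistics that a bijection between\\ 321- and 132-avoiding permutations can preserve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claesson and Kitaev compared the published bijections between $321$- and $132$-avoiding permutations by counting the statistics, from a large fixed set, that each one preserves. The best count was $11$. We solve the same problem for arbitrary bijections. Up to symmetry there are exactly eleven maximal lists of statistics that can be preserved simultaneously, and they contain $11$, $9$, $8$, $7$, $5$, $4$, $4$, $3$, $3$, $3$ and $3$ independent statistics. Thus $11$ is optimal, and only one list attains it.

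The classification also holds for bijections defined at a single sufficiently large length, except that at odd lengths there is a twelfth list, of size $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Suppose that a bijection preserves a number of statistics. How can we tell whether a cleverer bijection would preserve more? To decide this one has to deal with all bijections at once. We do so here for the sets $\sym_n(321)$ and $\sym_n(132)$ of $321$- and $132$-avoiding permutations of length $n$, both of which are counted by the Catalan number $C_n$ \cite{K}.

Claesson and Kitaev \cite{CK} measured bijections between these sets against a set $\STAT$ of statistics. It is generated by
\begin{center}
asc, des, exc, ldr, rdr, lir, rir, zeil, comp, lmax, lmin, rmax, rmin,\\
head, last, peak, valley, lds, lis, rank, cyc, fix, slmax.
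\end{center}
One composes these with the eight symmetries generated by reverse (r), complement (c) and inverse (i). Along with each resulting statistic one also takes $\st{n-stat}=n-\st{stat}$ and $\st{m-stat}=n+1-\st{stat}$.

They showed that nine published bijections fall into five classes. These are represented by the bijections of Simion and Schmidt \cite{SS}, Reifegerste \cite{Re}, West \cite{W}, Knuth (in the form of Elizalde and Pak \cite{EP}), and Elizalde and Deutsch \cite{ED}, which preserve $11$, $9$, $7$, $5$ and $1$ linearly independent statistics. Each of their lists is maximal for the bijection in question, which leaves open what other bijections can do. Later, Bloom and Saracino \cite{BS,Sa} studied a further bijection that preserves fix and exc, and new equidistributions within the two classes were found in \cite{ABR,FLW,Ru}. We know of no earlier upper bound that applies to all bijections.

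Unless we fix $n$, a \emph{bijection} $\psi$ is a family of bijections $\sym_n(321)\to\sym_n(132)$, one for each $n\ge1$. It \emph{preserves} the pair $(S,T)$ if $S(\pi)=T(\psi(\pi))$ for all $\pi$. We call $S$ the \emph{source} and $T$ the \emph{target}. We do not distinguish statistics that agree on the relevant class, and we identify $(S,T)$ with $(f(n)+S,\,f(n)+T)$ and with $(f(n)-S,\,f(n)-T)$. Accordingly, linear independence is meant modulo functions of $n$.

The class $\sym_n(321)$ has the four symmetries id, i, rc and rci, and $\sym_n(132)$ has the two symmetries id and i. Composing sources and targets with these turns a list of pairs into one of its \emph{images}.

\begin{theorem}\label{main}
A set of pairs of statistics from $\STAT$ is preserved by some bijection if and only if it is contained in an image of one of the lists $L_1,\dots,L_{11}$ below. No list is contained in an image of another. Sources are in the upper rows, and the number of linearly independent statistics is in parentheses.

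{\footnotesize\upshape\setlength{\tabcolsep}{3pt}
\begin{list}{}{\setlength{\leftmargin}{1ex}\setlength{\itemsep}{1.2ex}}
\item $(11)$ $L_1$, \textbf{Simion--Schmidt}\\
\begin{tabular}{*{11}{l}}
valley&peak.i&exc&rir&m-last&comp&rank.r&lir.i&slmax.r.c&slmax.i&head.i\\
valley&valley.i&asc&ldr&lmax&rmax&rank&ldr.i&lir&lir.i&rmin
\end{tabular}
\item $(9)$ $L_2$, \textbf{Reifegerste}\\
\begin{tabular}{*{9}{l}}
valley&peak.i&exc&slmax.i&head.i&slmax.r.c&rir&lir.i&m-last\\
valley&valley.i&des&zeil&ldr&rdr&rmin&lmax&ldr.i
\end{tabular}
\item $(8)$ $L_3$\\
\begin{tabular}{*{8}{l}}
peak.i&exc&slmax.i&slmax.r.c&rir&lir.i&m-last&comp\\
valley.i&asc&lir.i&comp&rmax&ldr.i&lmax&ldr
\end{tabular}
\item $(7)$ $L_4$\\
\begin{tabular}{*{7}{l}}
peak.i&exc&slmax.i&lir.i&m-last&head.i&comp\\
valley.i&des&zeil&lmax&ldr.i&rmax&rmin
\end{tabular}
\item $(5)$ $L_5$, \textbf{Knuth}\\
\begin{tabular}{*{6}{l}}
exc&exc.i&fix&lir.i&lir&n-lis\\
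exc&exc.i&fix&rmin&lmax&rank
\end{tabular}
\item $(4)$ $L_6$\quad
\begin{tabular}{*{4}{l}}
valley&valley.i&rir&rir.i\\
valley&valley.i&ldr&ldr.i
\end{tabular}
\item $(4)$ $L_7$\quad
\begin{tabular}{*{4}{l}}
valley&valley.i&rir&rir.i\\
valley&valley.i&rmin&lmax
\end{tabular}
\item $(3)$ $L_8$\quad
\begin{tabular}{lll}
valley.i&rir.i&rir\\
valley.i&ldr.i&rmax
\end{tabular}
\item $(3)$ $L_9$\quad
\begin{tabular}{lll}
lir&rir.i&n-lis\\
lmax&rmin&rank
\end{tabular}
\item $(3)$ $L_{10}$\quad
\begin{tabular}{lll}
comp&rir.i&exc\\
lmax&rmin&exc.i
\end{tabular}
\item $(3)$ $L_{11}$\quad
\begin{tabular}{lll}
m-last&slmax.r.c&m-rmin\\
lmax&comp&n-exc.i
\end{tabular}
\end{list}}
\end{theorem}

The three lists with names in bold are those of \cite{CK}. The first seven columns of $L_3$ are the list given there for West's bijection. The following consequences can be read off.

\begin{corollary}
No bijection preserves more than $11$ linearly independent statistics from $\STAT$. If a bijection preserves ten or more, then all the pairs it preserves lie in one image of $L_1$. No bijection enlarges the list of Simion--Schmidt, Reifegerste or Knuth. West's list can be enlarged by one pair, and no further. A bijection that preserves $\fix$ preserves at most five independent statistics.
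\end{corollary}

One might suspect that these bounds are accidents of short permutations. They are not.

\begin{theorem}\label{single}
There is an $n_0$ such that the following holds for every fixed $n\ge n_0$. A set of pairs from $\STAT$ is preserved by some bijection $\sym_n(321)\to\sym_n(132)$ if and only if either it is contained in an image of one of $L_1,\dots,L_{11}$, or $n$ is odd and it is contained in an image of
\[
L_{12}\quad
\begin{array}{lll}
\st{rank.r}&\st{slmax}&\st{slmax.r.c.i}\\
\st{rank}&\st{zeil}&\st{rdr}
\end{array}
\]
In particular, the bound $11$ holds at each such length.
\end{theorem}

Our main contribution is that the lists are complete. To realize them we combine known tools, above all two lattice path theorems of Elizalde and Rubey \cite{ER}. Rubey \cite{Ru} has already given an involution on Dyck paths with the properties of our map $\Theta$, apart from the exchange of lir and comp. The symmetry behind $L_{10}$ is that of Adin, Bagno and Roichman \cite{ABR} and Rubey \cite{Ru}.

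Section~\ref{sec:stat} fixes notation, and Section~\ref{sec:known} states the known results we use. Section~\ref{sec:new} realizes the lists. Section~\ref{sec:pairs} determines the single pairs that can be preserved. Theorems~\ref{main} and~\ref{single} are proved in Sections~\ref{sec:main} and~\ref{sec:single}.

\section{Permutation statistics}\label{sec:stat}

Let $\pi=\pi_1\dots\pi_n$, and put $m=\lfloor n/2\rfloor$ throughout. We write $\Des(\pi)$ for the descent set, and $\oplus$, $\ominus$ for direct and skew sum. The basic statistics are as follows.
\begin{itemize}
\item asc, des, exc, fix, cyc and comp count ascents, descents, excedances ($\pi_j>j$), fixed points, cycles and $\oplus$-components.
\item peak and valley count interior local maxima and minima.
\item lmax and lmin count left-to-right maxima and minima; rmax and rmin count right-to-left ones.
\item lir and ldr are the lengths of the leftmost increasing and decreasing runs; rir and rdr are those of the rightmost runs; $\st{zeil}(\pi)=\st{rdr}(\pi^{-1})$.
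\item lis and lds are the lengths of the longest increasing and decreasing subsequences; $\st{head}=\pi_1$ and $\st{last}=\pi_n$.
\item rank is the largest $j\ge0$ such that $\pi_1,\dots,\pi_j$ all exceed $j$.
\item slmax is the largest $j$ such that $\pi_1=\max(\pi_1,\dots,\pi_j)$.
\end{itemize}
A dot denotes composition, so that $\st{lir.i}(\pi)=\st{lir}(\pi^{-1})$.

Up to sign and the addition of a function of $n$, every member of $\STAT$ is one of $46$ statistics. Twenty-two of them are
\begin{center}
des, des.i, exc, exc.i, exc.r, exc.c, fix, fix.r, cyc, cyc.r, comp, comp.r,\\
lis, lds, lmax, lmin, rmax, rmin, rank, rank.r, rank.c, rank.r.c.
\end{center}
The other $24$ are
\begin{center}
lir, ldr, rir, rdr, head, last, peak, valley, slmax, slmax.r, slmax.c, slmax.r.c
\end{center}
and their compositions with i.

A permutation avoids $321$ exactly when its excedances and its remaining letters both form increasing sequences. Hence $\st{rmin}=n-\exc$ and $\st{lmax}=n-\st{exc.i}$ on $\sym_n(321)$. On $\sym_n(132)$ the decomposition $(\sigma\oplus1)\ominus\tau$ gives
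\begin{gather*}
\st{rir}=\st{rmin}=\st{m-head.i},\qquad \st{comp.r}=\st{rmax},\qquad \st{slmax.c}=\st{lir},\\
\st{slmax.r}=\st{last},\qquad \des=\st{des.i}=\st{lmin}-1=\st{lds}-1,
\end{gather*}
together with the compositions of these identities with i.

The statistics that matter receive short names. On $\sym_n(321)$ put
\begin{gather*}
p=\st{lir.i},\quad q=\st{rir},\quad g=\st{head.i},\quad h=\st{m-last},\quad s=\st{slmax.i},\quad t=\st{slmax.r.c},\\
a=\st{valley},\quad b=\st{peak.i},\quad e=\exc,\quad \bar e=n-1-\exc,\quad \rho=\st{rank.r},\\
k=\comp,\qquad \lambda=\st{n-lis}.
\end{gather*}
A prime denotes composition with i. Thus $p'=\st{lir}$, $q'=\st{rir.i}$, $b'=\st{peak}$ and $\rho'=\st{rank.c}$. On $\sym_n(132)$ put
\begin{gather*}
(x_1,\dots,x_5)=(\st{lmax},\st{rmin},\st{ldr},\st{ldr.i},\st{rmax}),\\
(y_1,\dots,y_5)=(\st{zeil},\st{rdr},\st{lir},\st{lir.i},\comp),\\
v=\st{valley},\qquad v'=\st{valley.i},\qquad \dfc=\st{exc.i}.
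\end{gather*}
We sort these into six \emph{types}:
\[
\begin{array}{c|l|l}
\text{type}&\text{sources}&\text{targets}\\\hline
B&p,q,g,h,p',q',g',h',k&x_1,\dots,x_5\\
D&s,t,s',t'&y_1,\dots,y_5\\
N&e,e',\bar e,\bar e'&\des,\exc,\dfc\\
V&a,b,a',b'&v,v'\\
R&\rho,\rho',\lambda&\rank\\
F&\fix&\fix
\end{array}
\]
A \emph{core pair} is a source $u$ and a target $w$ of the same type. We write it $u\to w$.

On sources, i exchanges primed and unprimed statistics. The symmetry rci exchanges $p\leftrightarrow q$, $g\leftrightarrow h$, $s\leftrightarrow t$ and $a\leftrightarrow b$, and likewise with primes; it fixes the other sources. On targets, i exchanges $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$, $y_1\leftrightarrow y_2$, $y_3\leftrightarrow y_4$, $v\leftrightarrow v'$ and $\exc\leftrightarrow\dfc$; it fixes the other targets.

In this notation the lists read as follows.
\begin{align*}
L_1&:\ (h,g,q,p,k,t,s,a,b,\bar e,\rho)\to(x_1,x_2,x_3,x_4,x_5,y_3,y_4,v,v',\des,\rank)\\
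L_2&:\ (p,q,g,h,s,t,a,b,e)\to(x_1,x_2,x_3,x_4,y_1,y_2,v,v',\des)\\
L_3&:\ (h,k,p,q,s,t,b,\bar e)\to(x_1,x_3,x_4,x_5,y_4,y_5,v',\des)\\
L_4&:\ (p,k,h,g,s,b,e)\to(x_1,x_2,x_4,x_5,y_1,v',\des)\\
L_5&:\ (p',p,e,e',\fix,\lambda)\to(x_1,x_2,\exc,\dfc,\fix,\rank)\\
L_6&:\ (q,q',a,a')\to(x_3,x_4,v,v')\\
L_7&:\ (q',q,a,a')\to(x_1,x_2,v,v')\\
L_8&:\ (q',q,a')\to(x_4,x_5,v')\\
L_9&:\ (p',q',\lambda)\to(x_1,x_2,\rank)\\
L_{10}&:\ (k,q',e)\to(x_1,x_2,\dfc)\\
L_{11}&:\ (h,t,\bar e)\to(x_1,y_5,\dfc)\\
L_{12}&:\ (s',t',\rho)\to(y_1,y_2,\rank)
\end{align*}

\section{Bijections in the literature}\label{sec:known}

\subsection{Simion--Schmidt, Reifegerste and Knuth}
A \emph{code} is a pair $(A,D)$ of subsets $A=\{\alpha_1<\dots<\alpha_r\}$ and $D=\{\delta_1<\dots<\delta_r\}$ of $[n-1]$ such that $\delta_j\le\alpha_j$ for all $j$. Both classes are in bijection with codes.
\begin{itemize}
\item The permutation $\pi\in\sym_n(321)$ with code $(A,D)$ has its excedances at the positions $\delta_j$, with values $\alpha_j+1$.
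\item The permutation $\sigma\in\sym_n(132)$ with code $(A,D)$ has its left-to-right minima at the positions $1,\delta_1+1,\dots,\delta_r+1$, with values $n+1-\alpha_1,\dots,n+1-\alpha_r,1$. Equivalently, $D=\Des(\sigma)$ and $A=\{n-j:j\in\Des(\sigma^{-1})\}$.
\end{itemize}

Let $\psi_1(\pi)$ be the $132$-avoiding permutation whose left-to-right minima agree, in position and value, with those of the reverse of $\pi$. This is the Simion--Schmidt bijection. Reifegerste's bijection $\psi_2$ matches permutations with the same code. Let $\psi_5$ be Knuth's bijection in the form of \cite{EP}.

By \cite[Theorems 1 and 3]{CK}, the bijection $\psi_j$ preserves $L_j$ for $j=1,2,5$. The statistics of $L_1$ are independent, and the only relation among those of $L_5$ is $\exc+\dfc+\fix=n$. Both facts can be checked at $n=4$.

\subsection{Evacuation}
Let $\pi$ have Robinson--Schensted tableaux $(P,Q)$. Let $E(\pi)$ have the tableaux $(\st{evac}\,P,Q)$, where evac is Sch\"utzenberger's evacuation \cite{St}. Then $E$ is an involution on $\sym_n(321)$. It preserves the shape and $\Des(\pi)$, and it replaces $\Des(\pi^{-1})$ by $\{n-j:j\in\Des(\pi^{-1})\}$. So $E$ preserves $q,p',a,b',\lambda$, and it exchanges $p\leftrightarrow q'$ and $b\leftrightarrow a'$.

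\subsection{Contacts of lattice paths}
Draw a subset of $[n-1]$ as a path with $n-1$ steps, going east at the elements of the subset and north otherwise. For fixed $A$, the codes $(A,D)$ are the paths $D$ between the upper boundary $A$ and the lower boundary $\{1,\dots,r\}$. The numbers of east steps that $D$ shares with the two boundaries are
\[
\st{top}=\#\{j:\delta_j=\alpha_j\},\qquad \st{bot}=\#\{j:\delta_j=j\}.
\]
The numbers of shared north steps are (with $\delta_0=0$)
\[
\st{left}=\#\{j\in[n-1]\setminus(A\cup D):|A\cap[j]|=|D\cap[j]|\},\qquad \st{right}=n-1-\delta_r.
\]
The next result is a special case of \cite[Theorems 2.1 and 2.2]{ER}.

\begin{theorem}[Elizalde and Rubey]\label{ER}
On the codes with a given $A$ there are
\begin{enumerate}
\item an involution that exchanges $\st{top}$ and $\st{bot}$;
\item a bijection that takes $(\st{bot},\st{left})$ to $(\st{top},\st{right})$.
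\end{enumerate}
\end{theorem}

\section{Bijections for the remaining lists}\label{sec:new}

\begin{lemma}\label{contacts}
If $\sigma\in\sym_n(132)$ has code $(A,D)$, then $x_1,x_4,y_1,y_4,v'$ and $\des$ depend only on $A$, and
\[
x_2=1+\st{right},\qquad x_3=1+\st{bot},\qquad x_5=1+\st{top}.
\]
If $r\ge1$, then also $y_3=\delta_1$ and $y_5=1+\min_j(\alpha_j-\delta_j)$. If $\pi\in\sym_n(321)$ has code $(A,D)$, then $g=1+\st{bot}$ and $k=1+\st{left}$.
\end{lemma}

\begin{proof}
The first six statistics are functions of $\Des(\sigma^{-1})$, and $x_2,x_3,y_3$ are read from $D=\Des(\sigma)$. The first $\delta_j$ letters of $\sigma$ are its largest letters exactly when $\delta_j=\alpha_j$. This gives $x_5=\st{comp.r}$.

Next, $\sigma$ is decomposable exactly when it ends with $n$, that is, when $\st{top}=0$. Passing from $\sigma$ to $\sigma\oplus1$ adds $1$ to every $\alpha_j$ and keeps $D$. This gives $y_5$.

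In $\pi$, the letter $1$ occupies the first position outside $D$. Finally, $\pi$ maps $[j]$ to itself exactly when $|D\cap[j]|=|A\cap[j-1]|$. For $j<n$ this says that $j$ is counted by $\st{left}$.
\end{proof}

\begin{lemma}\label{theta}
There is an involution $\Theta$ on $\sym_n(132)$ that preserves $A$ and exchanges $(x_3,y_3)$ with $(x_5,y_5)$.
\end{lemma}

\begin{proof}
Let $\Theta$ fix the identity. For a code with $r\ge1$ put $\mu=\delta_1-1$ and $\nu=\min_j(\alpha_j-\delta_j)$. The translated code $(A-\mu-\nu,\,D-\mu)$ has $\st{top}\ge1$ and $\st{bot}\ge1$. Theorem~\ref{ER}(1) sends it to a code $(A-\mu-\nu,\,D^*)$ with the same property. Define $\Theta(A,D)=(A,D^*+\nu)$.

The parameters $(\mu,\nu)$ of the new code are the old $(\nu,\mu)$. So $\Theta$ is an involution, and it exchanges $y_3=1+\mu$ with $y_5=1+\nu$. If $\nu>0$, then the old $\st{top}$ and the new $\st{bot}$ are both $0$. If $\nu=0$, they are equal by the choice of $D^*$. Hence $\Theta$ exchanges $x_3$ and $x_5$.
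\end{proof}

\begin{proposition}\label{exist}
Each of $L_1,\dots,L_{11}$ is preserved by some bijection.
\end{proposition}

\begin{proof}
The lists $L_1$, $L_2$ and $L_5$ are known. By Lemmas~\ref{contacts} and~\ref{theta}, the bijection $\psi_3=\Theta\circ\psi_1$ preserves $L_3$.

For $L_4$, take the code of $\pi$, apply Theorem~\ref{ER}(2), and decode the result as a $132$-avoiding permutation. This takes $(g,k)$ to $(x_5,x_2)$. The other five pairs of $L_4$ belong to $L_2$, and their targets depend only on $A$, so they are preserved too.

The lists $L_6$, $L_7$, $L_8$ and $L_9$ are preserved by $\psi_1\circ E$, $\psi_2\circ E$, $\psi_3\circ E$ and $\psi_5\circ E$, respectively.

For $L_{10}$, let $G=\psi_1^{-1}\circ\psi_3$. Then $q(G\pi)=x_3(\psi_3\pi)=k(\pi)$. Since $\Theta$ preserves the values of the left-to-right minima, $G$ preserves the values of the right-to-left minima, and hence the set of excedance values. That set determines $e$. It also determines $\Des(\pi^{-1})$, and so $q'$, because $j\in\Des(\pi^{-1})$ exactly when $j+1$ is an excedance value and $j$ is not. Thus $G$ takes $(k,q',e)$ to $(q,q',e)$. The bijection $\psi_5\circ\st{rc}$ takes the latter triple to $(x_1,x_2,\dfc)$.

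For $L_{11}$, note that $\psi_2$ takes $(p,e)$ to $(x_1,\des)$, while $\psi_5\circ\st{i}$ takes it to $(x_1,\dfc)$. So these two pairs are equidistributed on $\sym_n(132)$. We claim that $(x_1,y_5,\des)$ and $(x_1,y_5,\dfc)$ are equidistributed too. The decomposable permutations are those of the form $\sigma\oplus1$. Appending the last letter raises $x_1$ and $y_5$ by one and changes neither $\des$ nor $\dfc$. So the claim holds on the decomposable permutations by induction on $n$. On the others $y_5=1$, and the claim follows by subtraction. Finally, $\psi_3$ takes $(h,t,\bar e)$ to $(x_1,y_5,\des)$.
\end{proof}

These lists and the symmetries link all statistics of any one type. Hence \emph{statistics of the same type have the same distribution for every $n$}.

\section{Which statistics can be paired}\label{sec:pairs}

The \emph{spectrum} of a statistic at length $n$ is the sequence counting how often it takes each integer value, from its minimum to its maximum. If $u$ is paired with $f(n)+w$, the two spectra are equal. If it is paired with $f(n)-w$, they are reverses of each other.

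Table~\ref{four} gives the spectra at $n=4$, where each class has $14$ elements. A statistic and its composition with i have the same spectrum. With the identities of Section~\ref{sec:stat}, the table therefore covers all $46$ statistics on both classes.

\begin{table}[ht]\small
\begin{tabular}{ll|ll|ll}
\multicolumn{2}{c|}{both classes}&\multicolumn{2}{c|}{others on $\sym_4(321)$}&\multicolumn{2}{c}{others on $\sym_4(132)$}\\\hline
$B$&5,5,3,1&des&1,11,2&peak&8,6\\
$D$&9,3,1,1&exc.r, exc.c&5,9&lis&1,7,5,1\\
$N$&1,6,6,1&lmin, rmax&5,9&exc.r&1,10,3\\
$V$&4,10&ldr, rdr&9,5&exc.c&1,5,7,1\\
$R$&1,9,4&lds&1,13&fix.r&4,4,5,0,1\\
$F$&6,4,3,0,1&comp.r&11,3&cyc.r&2,6,5,1\\
cyc&4,6,3,1&fix.r&7,4,3&rank.r&5,7,2\\
&&cyc.r&4,7,3&rank.r.c&5,5,4\\
&&rank, rank.r.c&5,8,1&last, slmax&5,2,2,5\\
&&slmax.r, slmax.c&5,3,1,5&slmax.r.c&9,0,0,5
\end{tabular}
\medskip
\caption{Spectra at length $4$.}\label{four}
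\end{table}

The table does not exclude the pair $(\cyc,\cyc)$, which needs a separate argument. Let $U(x,z)$ and $W(x,z)$ be the sums of $x^{|\pi|}z^{|\pi|-\cyc(\pi)}$ over all $321$-avoiding and all $132$-avoiding permutations, respectively.

\begin{lemma}\label{cycles}
For some integer $d$,
\[
U-W=z^4\,\frac{dx^6+2x^7}{(1-x)^2}+O(z^5).
\]
In particular, for all sufficiently large $n$ the distributions of $\cyc$ on $\sym_n(321)$ and $\sym_n(132)$ are different.
\end{lemma}

\begin{proof}
Let $U_0$ and $W_0$ be the corresponding sums over permutations without fixed points. We first show that
\begin{equation}\label{layers}
1/U=1/U_0-x,\qquad 1/W=1/W_0-x.
\end{equation}
For $U$, factor into components, and note that the fixed points of a $321$-avoiding permutation are its components of length $1$.

For $W$ we use Knuth's encoding by Dyck paths: $\sigma_j=n+1-l$ when the $j$th down-step is matched with the $l$th up-step. Let $P*Q$ be the path obtained by inserting $Q$ at the midpoint of $P$. (Compare the centered tunnels of \cite{El} and the product used in \cite{Ra}.) Suppose that the first half of $P$ has $r$ down-steps and that $Q$ has semilength $l$. Then the permutation of $P*Q$ acts as that of $Q$ on the interval $[r+1,r+l]$, and as that of $P$ on the complement. So length and $\cyc$ are additive.

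The Dyck subwords centered at the midpoint of a path form a chain. Hence every path is uniquely a $*$-product of primes, a prime being a nonempty path with no such subword except the empty word and itself. A fixed point is a matched pair of steps placed symmetrically about the midpoint. So the only prime with a fixed point is the path of semilength $1$. This proves \eqref{layers}.

By \eqref{layers}, $U-W=(U_0-W_0)\,UW/(U_0W_0)$. The factor $UW/(U_0W_0)$ equals $(1-x)^{-2}$ at $z=0$, so it remains to expand $U_0-W_0$.

The classes contain equally many derangements of each length, since $\psi_5$ preserves $\fix$. Each contains $C_j$ fixed-point-free involutions of length $2j$. We show below that each has $8$ permutations of cycle type $(3,2)$, while for type $(3,2,2)$ the counts are $28$ and $26$. It follows that $U_0-W_0=z^4(dx^6+2x^7)+O(z^5)$, where $d$ comes from the derangements of length $6$ with two cycles.

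By inversion, half of the permutations to be counted have the $3$-cycle $i_1\mapsto i_2\mapsto i_3\mapsto i_1$ with $i_1<i_2<i_3$. Such a permutation avoids $321$ exactly when no two transpositions are nested and each transposition $(j\ l)$, $j<l$, satisfies
\[
j<i_1\text{ and }l<i_2,\qquad\text{or}\qquad j>i_2\text{ and }l>i_3.
\]
Zero, one or two transpositions of either kind can be placed in $1$, $2$ or $5$ ways. The half-counts are therefore $2+2=4$ and $5+2\cdot2+5=14$.

For $132$, the permutations with one transposition are $43512$, $53421$, $43251$ and $34521$. With two transpositions, deleting either one must leave a permutation from this list, and deleting the $3$-cycle must leave $3412$ or $4321$. There are $17$ such candidates. Four of them, namely $4657321$, $5746132$, $5467132$ and $5462731$, contain $132$. The other $13$ avoid it:
\begin{center}
6547213, 5647123, 7645321, 6745312, 6543271, 6452371, 4567231,\\
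7546231, 6543712, 6457312, 7543621, 7456321, 5643721.
\end{center}

Finally, for $n\ge6$ the coefficient of $x^nz^4$ in $U-W$ is $d(n-5)+2(n-6)$. This vanishes for at most one $n$.
\end{proof}

\begin{proposition}\label{core}
Every pair from $\STAT$ that is preserved by a bijection is a core pair.
\end{proposition}

\begin{proof}
In Table~\ref{four}, a spectrum on one class agrees with a spectrum on the other, or with its reverse, only within a row of the first column. The only palindrome in that column belongs to type $N$, so for the other rows the sign is $+$. Lemma~\ref{cycles} now excludes $\cyc$. Since statistics of one type are equidistributed, the additive function of $n$ is forced. The pair is therefore a core pair, the sign $-$ being accounted for by $\bar e$ and $\bar e'$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The main step concerns a single length.

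\begin{proposition}\label{joint}
Let $n\ge6$, and let $L$ be a set of core pairs preserved by a bijection $\psi:\sym_n(321)\to\sym_n(132)$. Then either $L$ is contained in an image of one of $L_1,\dots,L_{11}$, or $n$ is odd and $L$ is contained in an image of $L_{12}$.
\end{proposition}

We keep $n$, $L$ and $\psi$ fixed until its proof is complete. The sources are distinct functions, and so are the targets. Hence no statistic occurs in two pairs of $L$.

\subsection{Special permutations}
Put
\[
\iota=12\dots n,\qquad \omega=n\dots21,\qquad \gamma=23\dots n1,\qquad \gamma'=n12\dots(n-1).
\]
The sources take the following values. For primed sources, exchange the last two rows.
\begin{equation}\label{src}
\begin{array}{c|ccccccccc}
&p,q&k&g,h&s,t&e&a,b&\rho&\lambda&\fix\\\hline
\iota&n&n&1&1&0&0&m&0&n\\
\gamma&1&1&n&n&n-1&0&0&1&0\\
\gamma'&n-1&1&2&1&1&1&\lfloor\frac{n-1}2\rfloor&1&0
\end{array}
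\end{equation}
The targets take the following values.
\begin{equation}\label{tgt}
\begin{array}{c|ccccccccc}
&x_1,x_2&x_3,x_4,x_5&y_1,y_2&y_3,y_4,y_5&\des&\exc,\dfc&v,v'&\rank&\fix\\\hline
\iota&n&1&1&n&0&0&0&0&n\\
\omega&1&n&n&1&n-1&m&0&m&n-2m
\end{array}
\end{equation}
Moreover,
\begin{equation}\label{gp}
(x_1,x_2,y_4,\exc,\dfc,\rank)(\gamma')=(1,\,n-1,\,n-1,\,1,\,n-1,\,1).
\end{equation}
The following values are each taken by exactly one permutation: the value $n$ for types $B$, $D$ and $F$; the values $0$ and $n-1$ for type $N$; and the value $0$ for type $R$.

The permutations with $a=0$, and those with $v=0$, are respectively
\[
\pi^{(j)}=1\dots(j-1)(j+1)\dots n\,j,\qquad \sigma^{(j)}=j\dots n\,(j-1)\dots1\qquad(1\le j\le n).
\]

\begin{lemma}\label{valley}
If $L$ contains a pair of type $V$, then it contains neither $\lambda\to\rank$ nor a pair with target $\exc$, $\dfc$ or $\fix$.
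\end{lemma}

\begin{proof}
By symmetry let $a\to v$ be in $L$. We count the distinct values taken on the two zero sets. On the $\pi^{(j)}$, the statistics $e$, $\bar e$ and $\fix$ take $n$ values, while $e'$, $\bar e'$ and $\lambda$ take two. On $\sigma^{(j)}$ with $j\ge2$ we have
\[
\exc=\max(n+1-j,\,m),\qquad \dfc=\rank=\min(j-1,\,m),\qquad \fix\le1,
\]
and $\sigma^{(1)}=\iota$. So each of $\exc$, $\dfc$ and $\rank$ takes between $3$ and $n-1$ values, and $\fix$ takes at most three.
\end{proof}

\subsection{The four long lists}
Define two sets of core pairs:
\begin{align*}
\mathcal I={}&\{g,h\}\times\{x_1,x_2\}\ \cup\ \{p,q,k\}\times\{x_3,x_4,x_5\}\ \cup\ \{s,t\}\times\{y_3,y_4,y_5\}\\
&\cup\ \{a,b\}\times\{v,v'\}\ \cup\ \{\bar e\to\des,\ \rho\to\rank\},\\
\mathcal J={}&\{p,q,k\}\times\{x_1,x_2\}\ \cup\ \{g,h\}\times\{x_3,x_4,x_5\}\ \cup\ \{s,t\}\times\{y_1,y_2\}\\
&\cup\ \{a,b\}\times\{v,v'\}\ \cup\ \{e\to\des\}.
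\end{align*}

\begin{lemma}\label{colors}
If $L\subseteq\mathcal I$ or $L\subseteq\mathcal J$, then $L$ is contained in an image of one of $L_1,\dots,L_4$. Only the symmetries \st{rci} on sources and \st{i} on targets are needed.
\end{lemma}

\begin{proof}
The \emph{marker} of a statistic $u$ is the set $\{u=1\}$ if $u$ has type $B$, and $\{u\ge2\}$ if it has type $D$. For a pair in $L$, the bijection $\psi$ maps marker to marker. We arrange the statistics in families and colors, and record their markers.
\[
\begin{array}{l|lll}
&\text{color 1}&\text{color 2}&\text{color 3}\\\hline
\text{sources, family I}&q,t:\ \pi_{n-1}=n&p,s:\ \pi_1=2&k:\ \text{indecomposable}\\
\text{sources, family II}&g:\ \pi_1=1&h:\ \pi_n=n&\\
\text{other sources}&a&b&\rho\\\hline
\text{targets, family I}&x_3,y_3:\ \sigma_1<\sigma_2&x_4,y_4:\ 1\text{ precedes }2&x_5,y_5:\ \sigma_n=n\\
\text{targets, family II}&x_2,y_2:\ \sigma_n=1&x_1,y_1:\ \sigma_1=n&\\
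\text{other targets}&v&v'&\rank
\end{array}
\]
The following facts hold on each of the two classes.
\begin{enumerate}
\item Two markers from one family are equal exactly when their colors agree.
\item Two markers from different families meet exactly when their colors agree.
\item A marker meets the zero set of a statistic of type $V$ in $n-1$ elements if their colors agree, and in one element otherwise.
\item A marker from family I contains $(n-2)^2$ permutations with $\rho=1$ (respectively $\rank=1$) if its color is $3$, and $n-2$ such permutations otherwise.
\end{enumerate}
Facts (1) and (2) are read from the table, and (3) from the permutations $\pi^{(j)}$ and $\sigma^{(j)}$.

By $\psi_1$, it suffices to check (4) for targets. There are $(n-2)^2$ permutations of rank $1$ in $\sym_{n-1}(132)$, since by $\psi_5$ they correspond to the permutations obtained from the identity by moving one letter. Appending $n$ gives the count for color $3$. If $\sigma_1<\sigma_2$ and $\rank=1$, then $\sigma$ is $23\dots n$ with $1$ inserted in one of the positions $3,\dots,n$. This gives color $1$, and inversion gives color $2$.

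Now take two pairs of $L$, neither of type $N$. We claim that their sources have the same color if and only if their targets do. The pairs of $\mathcal I$ keep the family and those of $\mathcal J$ switch it. So (1) and (2) prove the claim when both pairs have markers. Fact (3) proves it for a pair with a marker and a pair of type $V$. Fact (4) proves it for $\rho\to\rank$ and a pair from family I. In all other cases the colors differ on both sides.

Hence there is a permutation $\tau$ of the three colors that gives the color of each target from that of its source. The two permitted symmetries exchange colors $1$ and $2$, on sources and on targets respectively. So we may assume that $\tau$ is the identity or the transposition $(1\ 3)$. The pairs of $\mathcal I$ that conform to $\tau$, together with $\bar e\to\des$, form $L_1$ in the first case and $L_3$ in the second. For $\mathcal J$ we obtain $L_2$ and $L_4$.
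\end{proof}

\subsection{The lists $L_5,\dots,L_{10}$}
Let $\mathcal V$ be the set of all core pairs of type $V$, and put
\begin{align*}
\mathcal K={}&\{p,q,p',q',k\}\times\{x_1,x_2\}\ \cup\ \{e,e'\}\times\{\exc,\dfc\}\\
&\cup\ \{\fix\to\fix,\ \lambda\to\rank\}\ \cup\ \mathcal V,\\
\mathcal M={}&\{p,q,p',q',k\}\times\{x_3,x_4,x_5\}\ \cup\ \mathcal V.
\end{align*}

\begin{lemma}\label{short}
If $L\subseteq\mathcal K$ or $L\subseteq\mathcal M$, then $L$ is contained in an image of one of $L_1,\dots,L_{10}$.
\end{lemma}

\begin{proof}
First, $q$ and $p'$ are not both sources of $L$, and by inversion neither are $p$ and $q'$. Indeed, no permutation has $\st{rir}=\st{lir}=n-1$. But the value $n-1$ is taken by $x_1$ and $x_2$ at $2134\dots n$, by $x_3$ and $x_4$ at $(n-1)\dots21n$, by $x_3$ and $x_5$ at $n\dots4312$, and by $x_4$ and $x_5$ at the inverse of the last permutation.

\emph{Case 1: all pairs of $L$ have type $B$ or $V$.}
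There is a permutation $\theta\ne\iota$ at which every source of $L$ of type $B$ equals $1$ and every source of type $V$ vanishes. If $L$ has a pair of type $B$, take $\theta=\psi^{-1}(\omega)$ for $\mathcal K$ and $\theta=\psi^{-1}(\iota)$ for $\mathcal M$. Otherwise one of these two permutations will do.

If $a$ is a source, then $\theta=\pi^{(j)}$ with $j<n$. So $p'(\theta)=n-1$ and $b'(\theta)=1$, and neither $p'$ nor $b'$ is a source. By symmetry and the first paragraph, a source in $\{q,a\}$ excludes $\{p',b'\}$, and a source in $\{p,b\}$ excludes $\{q',a'\}$.

If the sources other than $k$ are all unprimed or all primed, an image of $L$ lies in $\mathcal I$ or $\mathcal J$, and Lemma~\ref{colors} applies. Otherwise, after applying rci if necessary, there is a source in $\{q,a\}$, one in $\{q',a'\}$, and none in $\{p,b,p',b'\}$. The first forces $\theta_{n-1}=n$ and the second forces $\theta_n=n-1$. So $\theta$ is decomposable, and $k$ is not a source.

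Replacing $q',a'$ by $p,b$ now gives a subset of $\mathcal I$ or $\mathcal J$ that is preserved by $\psi\circ E$. Apply Lemma~\ref{colors} to it and undo the replacement, which turns the symmetry rci into i. The pairs of $L_1$, $L_2$ and $L_3$ with sources in $\{q,a,p,b\}$ become $L_6$, $L_7$ and $L_8$. Those of $L_4$ become a subset of $L_7$.

\emph{Case 2: $L\subseteq\mathcal K$ has a pair of type $N$, $R$ or $F$.}
By Lemma~\ref{valley} it has no pair of type $V$. If it has a pair of type $N$, we use the symmetries to make that pair $e\to\dfc$. Then $\psi(\gamma)=\gamma'$, and \eqref{src} and \eqref{gp} give
\begin{equation}\label{forced}
\text{$x_1$ can be paired only with $p$, $q$ or $k$, and $x_2$ only with $p'$ or $q'$.}
\end{equation}
The only other possible pair of type $N$ is $e'\to\exc$. If it is present, then $\psi$ preserves $\fix$.

Suppose that $k$ is a source. We may assume $k\to x_1$. A permutation with $k=1$ has no fixed point, whereas $n23\dots(n-1)1$ has fixed points and $x_1=1$. So $\psi$ does not preserve $\fix$. Only $\gamma$ and $\gamma'$ have $k=\lambda=1$, whereas $n-1$ permutations have $x_1=\rank=1$. So $\lambda\to\rank$ is not in $L$. Thus $e\to\dfc$ is the only pair of $L$ not of type $B$. By \eqref{forced}, $L$ lies in an image of $L_{10}$.

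Suppose next that both $p$ and $q$ are sources; the case of $p'$ and $q'$ is symmetric. By \eqref{forced} there is no pair of type $N$. The permutation $\gamma'$ has $p=q=n-1$ and no fixed point, while only $2134\dots n$ has $x_1=x_2=n-1$. So $\fix$ is not preserved, and $L$ lies in an image of $L_9$.

In the remaining case, after applying rci if necessary, the sources of type $B$ lie in $\{p,p'\}$. We may assume that their pairs are among $p\to x_1$ and $p'\to x_2$. This follows from \eqref{forced} if there is a pair of type $N$, and by inverting the targets otherwise. Then $L$ lies in the image of $L_5$ under inversion of the sources.
\end{proof}

\subsection{Proof of Proposition~\ref{joint}}
Consider $\bigl(\psi^{-1}(\iota),\psi^{-1}(\omega)\bigr)$, and write $*$ for any permutation other than $\iota,\gamma,\gamma'$. Recall the values that are taken only once.
\begin{itemize}
\item If the first entry is $*$, no target of $L$ is among $x_1$, $x_2$, $y_3$, $y_4$, $y_5$, $\des$, $\exc$, $\dfc$, $\fix$ and $\rank$.
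\item If the second entry is $*$, no target of $L$ is among $x_3$, $x_4$, $x_5$, $y_1$, $y_2$ and $\des$.
\item If an entry is not $*$, the corresponding rows of \eqref{src} and \eqref{tgt} must agree on every pair of $L$.
\end{itemize}
Up to inversion of the sources there are eight cases, and these rules give the following inclusions.
\[
\begin{array}{c|l}
(\gamma,\iota)&L\subseteq\mathcal I\\
(*,\gamma)&L\subseteq\mathcal J\\
(\iota,*)&L\subseteq\mathcal K\\
(*,\iota),\ (*,*)&L\subseteq\mathcal M\\
(\iota,\gamma)&L\subseteq\mathcal J\cup\{\fix\to\fix\}\\
(\gamma,*)&L\subseteq\mathcal I\cup\{\bar e\to\exc,\ \bar e\to\dfc\}\\
(\gamma,\gamma')&L\subseteq\{s,t\}\times\{y_3,y_4,y_5\}\cup\{s',t'\}\times\{y_1,y_2\}\cup\{\rho\to\rank\}
\end{array}
\]
Lemmas~\ref{colors} and~\ref{short} settle the first four lines. We treat the other three.

\emph{Case $(\iota,\gamma)$.}
We may assume that $\fix\to\fix$ is in $L$. Then $\psi$ maps transpositions to transpositions. Those avoiding $321$ are the adjacent ones, and on them $g,h\le2$ and $e=1$. Among those avoiding $132$, the transposition $(1\ 3)$ has $x_3=x_4=3$ and $\des=2$, and $(1\ n)$ has $x_5=3$. So none of $x_3,x_4,x_5,\des$ is a target.

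A statistic of type $D$ takes each of the values $n$ and $n-1$ once. For $s$ this happens at $\gamma$ and at $23\dots(n-1)1n$, which have $0$ and $1$ fixed points. For $y_1$ it happens at $\omega$ and at $n\dots4312$, which both have $n-2m$ fixed points. So $s\to y_1$ is not in $L$, and by symmetry neither $y_1$ nor $y_2$ is a target. Hence $L\subseteq\mathcal K$, and Lemma~\ref{short} applies.

\emph{Case $(\gamma,*)$.}
We may assume that $\bar e\to\dfc$ is in $L$. Then $\psi(\iota)=\gamma'$. By \eqref{src} and \eqref{gp}, none of $x_2,y_4,\exc,\rank$ is a target. By Lemma~\ref{valley}, neither is $v$ or $v'$.

Exactly one permutation has $\bar e=n-2$ and $s\ge2$, namely $2134\dots n$. By symmetry the same count holds with $t$ in place of $s$. On the other hand, both $(n-1)n123\dots(n-2)$ and $(n-1)n213\dots(n-2)$ have $\dfc=n-2$ and $y_3\ge2$. So $y_3$ is not a target.

There remain $x_1$, with source $g$ or $h$, and $y_5$, with source $s$ or $t$. The markers of $x_1$ and $y_5$ are disjoint. So if both occur, their sources are $(h,t)$ or $(g,s)$. Thus $L$ lies in an image of $L_{11}$.

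\emph{Case $(\gamma,\gamma')$.}
If neither $s'$ nor $t'$ is a source, then $L\subseteq\mathcal I$. So assume by symmetry that $s'\to y_1$ is in $L$. Then $\psi$ maps $(n-1)12\dots(n-2)n$ to $n\dots4312$. The first permutation has $s=t=1$ and the second has $y_4=2$, so $y_4$ is not a target.

The permutation $2134\dots(n-2)n(n-1)$ has $s'=s=t=2$, whereas $y_1\ge2$ implies $y_3=y_5=1$. So $y_3$ and $y_5$ are not targets either, and $L\subseteq L_{12}$.

If $\rho\to\rank$ is in $L$, then $\rho(\gamma')=\rank(\omega)$, which forces $n$ to be odd. If it is not, $L$ lies in an image of $L_2$. \qed

\subsection{Conclusion of the proof}
Proposition~\ref{exist} gives the ``if'' part of Theorem~\ref{main}. Proposition~\ref{core}, together with Proposition~\ref{joint} for $n=6$, gives the ``only if'' part.

To see that no list lies in an image of another, first sort the lists by their pairs of type $N$, up to symmetry. The groups are $\{L_1,L_3\}$, $\{L_2,L_4\}$, $\{L_5,L_{10}\}$ and $\{L_{11}\}$. In $L_3$ the target of $k$ is $x_3$, while in every image of $L_1$ it is $x_5$. The source $k$ occurs in $L_4$ and $L_{10}$, but not in $L_2$ or $L_5$.

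Only $L_6$, $L_7$ and $L_8$ have both a pair of type $V$ and a mixture of primed and unprimed sources. Their targets tell them apart. The source $\lambda$ occurs only in $L_5$ and $L_9$. The two sources of type $B$ in $L_9$ are both primed, whereas in $L_5$ just one is.

Finally, in every list one of the two rows is contained in the corresponding row of $L_1$ or $L_5$, up to the identities of Section~\ref{sec:stat}. This gives the numbers of independent statistics. \qed

\section{Proof of Theorem~\ref{single}}\label{sec:single}

By Propositions~\ref{exist} and~\ref{joint}, two things remain to be shown: that $L_{12}$ is realized at odd lengths, and that only core pairs can be preserved at a large length.

\subsection{The twelfth list}

\begin{lemma}
If $n=2m+1$, then $(s',t',\rho)$ on $\sym_n(321)$ and $(y_1,y_2,\rank)$ on $\sym_n(132)$ are equidistributed.
\end{lemma}

\begin{proof}
Fix $0\le\mu,\nu<n$ and $0\le j\le m$. We compare the number of $\pi$ with $s'>\mu$, $t'>\nu$, $\rho\ge j$ to the number of $\sigma$ with $y_1>\mu$, $y_2>\nu$, $\rank\ge j$.

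The first two conditions on $\pi$ say that $\pi_l=l-1$ for $2\le l\le\mu+1$ and for $l>n-\nu$. Those on $\sigma$ say that $\sigma_l=n+1-l$ for $l\le\mu$ and for $l>n-\nu$. If $\mu+\nu\ge n-1$, then $\pi=\gamma'$ and $\sigma=\omega$, and $\rho(\gamma')=m=\rank(\omega)$. Otherwise, deleting the prescribed letters gives bijections $\pi\mapsto\hat\pi$ and $\sigma\mapsto\hat\sigma$ onto $\sym_{n-\mu-\nu}(321)$ and $\sym_{n-\mu-\nu}(132)$.

The condition $\rho\ge j$ says that the last $j$ letters exceed $j$. Since $2j<n$, no deleted letter violates it, and the same is true for $\rank\ge j$. If $j\le\max(\mu,\nu)$, both conditions therefore hold automatically. Otherwise they say that the last $j-\nu$ letters of $\hat\pi$ exceed $j-\mu$, and that the first $j-\mu$ letters of $\hat\sigma$ exceed $j-\nu$. The bijection $\st{i}\circ\psi_1$ carries the one condition to the other.
\end{proof}

\subsection{Pairs at a large length}

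\begin{lemma}
For all sufficiently large $n$, every pair from $\STAT$ that is preserved by a bijection $\sym_n(321)\to\sym_n(132)$ is a core pair.
\end{lemma}

\begin{proof}
The \emph{width} of a statistic is its maximum minus its minimum. Table~\ref{large} gives widths and the outermost entries of spectra, each end being read inwards. There $\varphi$ is the golden ratio, and $T$ is a number with
\begin{equation}\label{T}
T=O(n^32^n),\qquad
T\ge\begin{cases}(m+1)C_m/2&\text{if $n$ is even,}\\ (2m+1)C_m&\text{if $n$ is odd.}\end{cases}
\end{equation}
Statistics related by a symmetry of the class are listed once.

\begin{table}[ht]\small
\begin{tabular}{c|l|l|l|l}
class&statistic&width&lower end&upper end\\\hline
both&$B$&$n-1$&$C_{n-1}$&$1,\ n-1$\\
&$D$&$n-1$&$C_n-C_{n-1}$&$1,\ 1$\\
&$N$&$n-1$&$1,\ \binom n2$&$1,\ \binom n2$\\
&$F$&$n$&$\ge2$&$1,\ 0,\ n-1$\\
&cyc&$n-1$&$\ge2$&$1,\ n-1$\\
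&$R$&$m$&$1,\ (n-1)^2$&$C_{n-m}^2$\\
&$V$&$\lfloor\frac{n-1}2\rfloor$&$n$&$\ge C_m$; $C_{m+1}$ for odd $n$\\\hline
$321$&des&$m$&$1,\ 2^n-n-1$&$\ge2$\\
&rank&$m$&$C_{n-1}$&$\le n^2,\ \le n^6$\\
&slmax.c&$n-1$&$C_{n-1}$&$C_{n-1},\ 1$\\
&cyc.r&$m$&$\ge2^{n-1}/n$&$T$\\\hline
$132$&fix.r&$n$&&$1,\ 0,\ 2n-3$\\
&cyc.r, lis&$n-1$&&$1,\ 2n-3$\\
&exc.c&$n-1$&$1,\ 2n-3$&\\
&exc.r&$\ge m$&$1,\ \asymp\varphi^n$&\\
&last, slmax, slmax.r.c&$n-1$&\multicolumn{2}{l}{no entry of the spectrum is $1$}\\
&peak&$\lfloor\frac{n-1}2\rfloor$&$2^{n-1}$&$\ge C_{m-1}$; $C_m$ for odd $n$\\
&rank.r&$m$&$C_{n-1}$&$C_m$; $C_{m+1}+mC_m$ for odd $n$\\
&rank.r.c&$m$&$C_{n-1}$&$\ge C_m^2$
\end{tabular}
\medskip
\caption{Spectra at a large length.}\label{large}
\end{table}

\emph{The omitted statistics.}
Every statistic on $\sym_n(132)$ is listed and has width at least $m-1$. The unlisted statistics on $\sym_n(321)$ are narrower, so they cannot be paired. Indeed, ldr, rdr, lmin, rmax, lds, comp.r and fix.r have width at most $2$.

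For exc.r and exc.c, consider a $123$-avoiding permutation with $\varepsilon$ excedances. It is a union of two decreasing sequences. For every $l$, the number of letters greater than $l$ in positions at most $l$ equals the number of letters at most $l$ in later positions. Hence a decreasing sequence of $j$ excedances forces at least $j$ non-excedances. Likewise, a decreasing sequence of $j$ non-excedances forces at least $j-1$ excedances. So $(n-2)/3\le\varepsilon\le2n/3$.

\emph{The rows common to both classes.}
Type $B$ is read from head on $\sym_n(321)$. For type $D$, we have $y_1\ge j$ for $C_{n-j+1}$ permutations. Type $N$ has the Narayana distribution. For $F$ and cyc, each class contains $n-1$ transpositions and the cycles $\gamma,\gamma'$. For type $R$, the number of permutations with $\lambda=j$ is the square of the number of standard tableaux of shape $(n-j,j)$.

For $V$, and for peak on $\sym_n(132)$, let $n=2m+1$. There are $C_{m+1}$ codes with $D=\{1,3,\dots,2m-1\}$ and $C_m$ codes with $D=\{2,4,\dots,2m\}$. Appending a largest letter gives the bounds for even $n$. All $2^{n-1}$ permutations without peaks avoid $132$.

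\emph{The rows for $321$.}
All $2^n-n-1$ permutations with one descent avoid $321$. The maximum of des is attained by $2143$ and $3142$, followed by copies of $21$ and, for odd $n$, a last letter $n$.

If $\rank\ge j$, then the first $j$ letters increase, and so do the $j$ smallest letters. The other $n-2j$ letters and their positions then determine the permutation. This gives the bounds for rank. The statistic slmax.c equals $\st{head.i}-1$, except that it equals $n$ when $\pi_1=1$.

For cyc.r we count cycles of $123$-avoiding permutations. These have at most two fixed points, and hence at most $m+1$ cycles. Those with $m+1$ cycles are involutions apart from at most one $3$-cycle. Involutions avoiding $123$ correspond to standard tableaux with at most two columns, and their fixed points are counted by the odd columns \cite{St}. There are $\binom nm$ such tableaux of size $n$. This gives the upper bound in \eqref{T} and the lower bound for odd $n$. For even $n$, add $n$ to the even column of a tableau of size $n-1$.

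For the lower end of cyc.r we use periodic orbits, as in \cite{AE}. The map $x\mapsto-2x \bmod 1$ has $(1+o(1))2^n/n$ orbits of size $n$. It permutes each such orbit as an $n$-cycle made of two decreasing runs, and this cycle avoids $123$. Its single ascent locates the point $1/2$. So the cycle determines the itinerary, and therefore the orbit.

\emph{The rows for $132$.}
Reverses of these permutations avoid $231$, and complements avoid $312$. Exactly $2n-3$ transpositions avoid $231$, namely $(j\ \,j+1)$ and $(j\ \,j+2)$. This gives fix.r and cyc.r.

A permutation with one excedance has one nontrivial cycle. It avoids $312$ exactly when it is one of the same $2n-3$ transpositions. It avoids $231$ exactly when consecutive elements of its support differ by at most $2$. This gives exc.c and exc.r. A permutation with $\st{lis}=n-1$ arises from $\iota$ by moving a letter to the front or by moving $1$ to the right.

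We have $\st{last}=j$ for $C_{j-1}C_{n-j}$ permutations. We have $\st{slmax}=n$ for $C_{n-1}$ permutations. For $j<n$ we have $\st{slmax}=j$ on all permutations $(\xi\oplus1)\ominus\eta$ in which $\xi$ has length $j$ and begins with $j$. The statistic slmax.r.c equals $n$ if $\sigma_n=1$, and $1$ otherwise.

Next, $\st{rank.r}=m$ means that the last $m$ letters exceed $m$. Then $\sigma$ is $\xi\oplus12\dots m$. For odd $n$ it may instead consist of one of the $m$ largest letters, then a permutation of $[m]$, then the remaining letters in increasing order. Finally, $\st{rank.r.c}=m$ on all skew sums $\xi\ominus\eta$ with $\eta$ of length $m$.

\emph{Comparison of spectra.}
We go through the statistics on $\sym_n(132)$.
\begin{itemize}
\item Each of fix.r, cyc.r, lis, exc.c and exc.r has an end that no statistic of the same width on $\sym_n(321)$ has.
\item The spectra of last, slmax and slmax.r.c contain no $1$. Every spectrum of width $n-1$ on $\sym_n(321)$ does.
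\item Both ends of peak, rank.r and rank.r.c are at least $C_{m-1}$, so the only possible partner is cyc.r. If peak has width $m$, then $n$ is odd, and its end $C_m=O(2^nn^{-3/2})$ is smaller than both ends of cyc.r. By \eqref{T}, $T$ lies strictly between the ends of rank.r, and below both ends of rank.r.c.
\item Type $V$ has an end $n$, unlike cyc.r. It has no end $1$, unlike $R$ and des. If it has width $m$, then it has no end $C_{n-1}$, unlike rank.
\item Type $R$ has an end $1$, unlike $V$ and cyc.r. It has neither the lower end of des nor that of rank.
\item Type $F$ is the only candidate of width $n$.
\item Types $B$, $D$, $N$ and cyc have an end $1$, unlike slmax.c. The next entry separates them, except for $B$ and cyc.
\end{itemize}

It remains to deal with cyc. On $\sym_n(321)$ we have $\cyc\ge\comp$, and $3412\oplus12\dots(n-4)$ has $n-2$ cycles but only $n-3$ components. So more permutations have $\cyc\ge n-2$ than $\comp\ge n-2$. By Lemma~\ref{cycles}, the former number is the same for both classes. Thus cyc does not match type $B$ on either class. It does not match itself, again by Lemma~\ref{cycles}.

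Among the common rows only $N$ has a palindromic spectrum. So signs and shifts are forced as in Proposition~\ref{core}.
\end{proof}

This completes the proof of Theorem~\ref{single}.

\begin{thebibliography}{99}

\bibitem{ABR} R. M. Adin, E. Bagno and Y. Roichman, Block decomposition of permutations and Schur-positivity, \emph{J. Algebraic Combin.} 47 (2018), 603--622.

\bibitem{AE} K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts, \emph{J. Comb.} 5 (2014), 1--30.

\bibitem{BS} J. Bloom and D. Saracino, On bijections for pattern-avoiding permutations, \emph{J. Combin. Theory Ser. A} 116 (2009), 1271--1284.

\bibitem{CK} A. Claesson and S. Kitaev, Classification of bijections between 321- and 132-avoiding permutations, \emph{S\'em. Lothar. Combin.} 60 (2008), Article B60d. Theorem numbers refer to arXiv:0805.1325.

\bibitem{El} S. Elizalde, Fixed points and excedances in restricted permutations, arXiv:math/0212221.

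\bibitem{ED} S. Elizalde and E. Deutsch, A simple and unusual bijection for Dyck paths and its consequences, \emph{Ann. Comb.} 7 (2003), 281--297.

\bibitem{EP} S. Elizalde and I. Pak, Bijections for refined restricted permutations, \emph{J. Combin. Theory Ser. A} 105 (2004), 207--219.

\bibitem{ER} S. Elizalde and M. Rubey, Symmetries of statistics on lattice paths between two boundaries, \emph{Adv. Math.} 287 (2016), 347--388; arXiv:1305.2206.

\bibitem{FLW} S. Fu, Z. Lin and Y. Wang, Refined Wilf-equivalences by Comtet statistics, arXiv:2009.04269.

\bibitem{K} D. E. Knuth, \emph{The Art of Computer Programming}, Volumes 1 and 3, Addison-Wesley.

\bibitem{Ra} P. M. Rakotomamonjy, Restricted permutations refined by number of crossings and nestings, arXiv:1808.03764.

\bibitem{Re} A. Reifegerste, On the diagram of 132-avoiding permutations, \emph{European J. Combin.} 24 (2003), 759--776.

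\bibitem{Ru} M. Rubey, An involution on Dyck paths that preserves the rise composition and interchanges the number of returns and the position of the first double fall, arXiv:1701.07009.

\bibitem{Sa} D. Saracino, On two bijections from $S_n(321)$ to $S_n(132)$, arXiv:1008.4557.

\bibitem{SS} R. Simion and F. W. Schmidt, Restricted permutations, \emph{European J. Combin.} 6 (1985), 383--406.

\bibitem{St} R. P. Stanley, \emph{Enumerative Combinatorics}, Volume 2, Cambridge University Press, 1999, Chapter 7 and its Appendix 1.

\bibitem{W} J. West, Generating trees and the Catalan and Schr\"oder numbers, \emph{Discrete Math.} 146 (1995), 247--262.

\end{thebibliography}

\end{document}
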